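\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\calclayout

\begin{document}

\title[Curvature sharpness -- a short proof]{Bakry-\'Emery curvature sharpness in finite weighted graphs. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex of a Markovian weighted graph is curvature sharp if, in some dimension, the distance function from this vertex realises its Bakry-\'Emery curvature. Cushing, Kamtue, Liu, M\"unch, Peyerimhoff and Snodgrass proved that the dimension can always be taken to be $2$, and that curvature sharpness is equivalent to the stationarity equation of their curvature flow. We give a short self-contained proof of this theorem, including non-reversible, lazy and degenerate weighting schemes. The semidefiniteness analysis of a Schur complement is replaced by one scalar inequality, summed over the walks of length two. We also give short proofs that the flow exists for all times, stays Markovian and has only curvature sharp limits.
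\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the vertices of a weighted graph at which the distance function is extremal for the curvature-dimension inequality of Bakry and \'Emery. These vertices were characterised by Cushing, Kamtue, Liu, M\"unch, Peyerimhoff and Snodgrass in \cite{CKLMPS}. Our aim is to derive their characterisation directly from the definitions.

\medskip

We begin with the setting. Let $G=(V,E)$ be a finite simple \emph{mixed graph}, so that an edge may be one-sided or two-sided. We write $d_G(x,y)$ for the length of a shortest directed path from $x$ to $y$, and $S_r(x)$ and $B_r(x)$ for the sets of vertices $y$ with $d_G(x,y)=r$ and $d_G(x,y)\le r$, respectively. A \emph{Markovian weighting scheme} is a stochastic matrix $P=(p_{xy})_{x,y\in V}$ with $p_{xy}=0$ for $y\notin B_1(x)$. These matrices form a compact set $\mathcal{M}_G$, and $(G,P)$ is called a \emph{Markovian weighted graph}. We do not assume reversibility, and the \emph{laziness} $p_{xx}$ may be positive. We also allow $p_{xy}=0$ for some $y\in S_1(x)$, in which case $(G,P)$ is called \emph{degenerate}. We set $D_x=1-p_{xx}$ and call $x$ \emph{isolated} if $D_x=0$. The indicator function of a vertex $v$ is denoted by $e_v$.

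\subsection{Bakry-\'Emery curvature and curvature sharpness}

For $f,g:V\to\R$, let
\begin{align*}
\Delta f(x) &= \sum_{y} p_{xy}(f(y)-f(x)),\\
2\Gamma(f,g)(x) &= \big(\Delta(fg)-f\Delta g-g\Delta f\big)(x)=\sum_y p_{xy}(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)(x) &= \big(\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f)\big)(x),
\end{align*}
and let $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$. These expressions involve only the values of $f$ and $g$ on $B_2(x)$, and they do not change when constants are added to $f$ or $g$. The following notion originates in \cite{BE}; for graphs, see \cite{Elw,Sch,LY}.

\begin{defin}[Bakry-\'Emery curvature]
Let $x$ be a non-isolated vertex and $N\in(0,\infty]$. The \emph{curvature} $K_N(x)$ is the supremum of all $K\in\R$ such that
\begin{equation}\label{eq:CD}
\Gamma_2(f)(x)-\frac1N(\Delta f(x))^2-K\,\Gamma(f)(x)\ge0\qquad\text{for all } f:V\to\R.
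\end{equation}
\end{defin}

Whenever $\Gamma(f)(x)\ne0$, we have
\[
K_N(x)\le K_N^f(x):=\frac{\Gamma_2(f)(x)-\frac1N(\Delta f(x))^2}{\Gamma(f)(x)}.
\]
Once $x$ is fixed, we write $\rho=d_G(x,\cdot)$. The values of $\rho$ outside $B_2(x)$ play no role, and we replace them by $2$ so that $\rho$ is finite.

\begin{defin}[Curvature sharpness]
A non-isolated vertex $x$ is \emph{$N$-curvature sharp} if $K_N(x)=K_N^\rho(x)$, and it is \emph{curvature sharp} if this holds for at least one $N\in(0,\infty]$. We call $(G,P)$ curvature sharp if all its non-isolated vertices are.
\end{defin}

\subsection{The curvature flow}

Let $m=|S_1(x)|$, let $\one_m\in\R^m$ be the all-one vector, and let $\mathbf{p}_x=(p_{xy})_{y\in S_1(x)}$. We split the matrix of $\Gamma_2$ into blocks according to the two spheres, and define $Q(x)$ as a Schur complement:
\begin{equation}\label{eq:Q}
\big(\Gamma_2(e_v,e_w)(x)\big)_{v,w\in S_1(x)\cup S_2(x)}=\begin{pmatrix}A&B\\B^\top&C\end{pmatrix},
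\qquad Q(x)=A-BC^\dagger B^\top.
\end{equation}
Here $C^\dagger$ is the pseudoinverse of $C$, and $Q(x)=A$ if $S_2(x)$ is empty. We will see that $C$ is diagonal, so $C^\dagger$ is obtained by inverting its non-zero entries. The \emph{curvature flow} of \cite[Definition 1.4]{CKLMPS} is the system
\begin{equation}\label{eq:flow}
p_{xx}'=0,\qquad \mathbf{p}_x'=-4Q(x)\one_m+2K_\infty^\rho(x)\,\mathbf{p}_x\qquad(x\in V),
\end{equation}
where the right hand side is computed from $P(t)$. The rows of isolated vertices are kept constant.

\subsection{Structure of the paper and results}

Section \ref{sec:main} contains the complete proof of the following theorem. Statements (1)--(3) form \cite[Theorem 1.3]{CKLMPS}, and statement (4) is taken from \cite[Proposition 3.9]{CKLMPS}. All references to that paper are to its arXiv version.

\begin{thm}[Curvature sharpness at vertices]\label{thm:main}
For a non-isolated vertex $x$ of a Markovian weighted graph $(G,P)$, the following are equivalent:
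\begin{itemize}
\item[(1)] $x$ is curvature sharp.
\item[(2)] $x$ is $2$-curvature sharp.
\item[(3)] $Q(x)\one_m=\frac12K_\infty^\rho(x)\,\mathbf{p}_x$.
\item[(4)] There is $\lambda\in\R$ with $\Gamma_2(\rho,g)(x)=\lambda\,\Delta g(x)$ for all $g:V\to\R$.
\end{itemize}
In this case, $\lambda=\frac12K_\infty^\rho(x)$.
\end{thm}

Isolated vertices are excluded only because $K_N^\rho(x)$ is not defined there. If one sets $K_N(x)=K_N^\rho(x)=0$ at such a vertex, then (1)--(4) all hold trivially.

The proof is organised around statement (4). It is the Euler--Lagrange equation of $f\mapsto K_N^f(x)$ at $\rho$, whatever the value of $N$, and so it follows from (1). Conversely, testing (4) with $g=f^2$ yields the curvature-dimension inequality for $f$ in dimension $2$. No matrices occur in these two steps. The matrix $Q(x)$ appears only afterwards, when we check that (3) is (4) written in coordinates.

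In Section \ref{sec:further} we deduce the remaining equivalences of the longer version \cite[Theorem 3.10]{CKLMPS}, and we show that the dimension $2$ is optimal. In Section \ref{sec:flow} we reprove the two basic results on the flow, \cite[Theorem 1.6 and Proposition 1.7]{CKLMPS}.

\begin{thm}[Markovian property and limits of the flow]\label{thm:flow}
For every $P_0\in\mathcal{M}_G$, the flow \eqref{eq:flow} with $P(0)=P_0$ has a unique solution, which exists and lies in $\mathcal{M}_G$ for all $t\ge0$. If $(G,P_0)$ is non-degenerate, then so is every $(G,P(t))$. If $P(t)\to P^\infty$ as $t\to\infty$, then $(G,P^\infty)$ is curvature sharp.
\end{thm}

\subsection{Other approaches to curvature sharpness}

The theorems above are due to the authors of \cite{CKLMPS}, and our contribution is the proof. It uses no result from the following papers, but it owes several ideas to them.
\begin{itemize}
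\item The distance function was used as a test function in \cite[Theorem 1.2]{KKRT}. Curvature sharpness was introduced for unweighted graphs in \cite{CLP}, where the threshold $2$ already appears. For non-degenerate reversible weights, the equivalence of (1) and (3) is the eigenvector criterion \cite[Proposition 1.7(i)]{CKLP}.

\item The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{CKLMPS}. It constructs $\Gamma_2$-minimising extensions from $B_1(x)$ to $B_2(x)$ (Proposition 2.7 and Corollary 2.10 there). It then expresses curvature through $Q(x)$, using Albert's theorem \cite{Alb} on semidefinite block matrices (Proposition 2.11), and relates these two constructions (Lemmas 2.12 and 2.13, Proposition 2.15). Finally, it takes the entries of $Q(x)$ from \cite[Appendix A]{CKLP} to show that an auxiliary matrix is diagonally dominant (Lemma 3.6, Theorem 3.7). We need neither the extensions, nor the matrix description of curvature, nor the entries of $Q(x)$.

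\item Lemma \ref{lem:bochner} is the well-known discrete Bochner formula; see \cite{Elw,LY} and \cite[Proposition 2.3]{CKLMPS}. The identities for $Q(x)\one_m$ in Lemmas \ref{lem:Q} and \ref{lem:rowsum} are contained in \cite[Lemmas 2.13 and 3.13]{CKLMPS}. Each of the three is proved below in a few lines.

\item Our key step, Lemma \ref{lem:picone}, adapts the discrete Picone inequality
\[
(a-b)^2\ge(s-t)\Big(\frac{a^2}{s}-\frac{b^2}{t}\Big)\qquad(s,t>0).
\]
This is the classical tool for showing that a positive solution of a Schr\"odinger equation is a ground state; see \cite{FS} and \cite[Proposition 3.2]{HK}. The same principle lies behind diagonal dominance. The simplification comes from applying it to each walk of length two separately, before any variables are eliminated.
\end{itemize}

\section{Curvature sharpness and second differences}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. Here and in Section \ref{sec:further}, the non-isolated vertex $x$ is fixed. All expressions in $\Delta$, $\Gamma$ and $\Gamma_2$ are evaluated at $x$, and we write $S_r=S_r(x)$ and $Q=Q(x)$. Since $\rho(x)=0$ and $\rho=1$ on $S_1$, we have
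\begin{equation}\label{eq:rho}
2\Gamma(\rho,g)=\Delta g\quad\text{for all } g,\qquad\text{and}\qquad 2\Gamma(\rho)=\Delta\rho=D_x>0.
\end{equation}

\subsection{An inequality for second differences}

For a function $F$ on $V\times V$, let $\E[F]=\sum_{y,z}p_{xy}p_{yz}F(y,z)$ be its average over the walks $x\to y\to z$. We define
\[
\nabla^2f(y,z)=f(x)-2f(y)+f(z),\qquad H(f,g)=\frac14\,\E\big[\nabla^2f\cdot\nabla^2g\big].
\]

\begin{lemma}[Bochner formula]\label{lem:bochner}
We have $\Gamma_2(f,g)=H(f,g)+\frac12\Delta f\,\Delta g-\Gamma(f,g)$.
\end{lemma}

\begin{proof}
Both sides are symmetric and bilinear, so we may take $g=f$. Let $a=f(y)-f(x)$ and $b=f(z)-f(y)$, so that $\nabla^2f=b-a$. Since $P$ is stochastic,
\[
2\Gamma(f)=\E[a^2],\qquad 2\Delta\Gamma(f)=\E[b^2-a^2],\qquad 2\Gamma(f,\Delta f)=\E[ab]-(\Delta f)^2.
\]
Hence $4\Gamma_2(f)=2\Delta\Gamma(f)-4\Gamma(f,\Delta f)=\E[(b-a)^2]+2(\Delta f)^2-4\Gamma(f)$.
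\end{proof}

\begin{lemma}[Picone inequality]\label{lem:picone}
If $f(x)=0$, then $H(f,f)\ge H(\rho,f^2)$.
\end{lemma}

\begin{proof}
It suffices to show, whenever $p_{xy}p_{yz}>0$, that
\[
\big(f(z)-2f(y)\big)^2\ \ge\ \big(\rho(z)-2\rho(y)\big)\big(f(z)^2-2f(y)^2\big).
\]
If one of $y,z$ equals $x$, then the other lies in $B_1(x)$, where $\rho f^2=f^2$, and the two sides agree. If $y,z\in S_1$, the left hand side exceeds the right hand side by $2(f(y)-f(z))^2$. In the remaining case $y\in S_1$ and $z\in S_2$, and the right hand side is zero.
\end{proof}

\subsection{Curvature sharpness in dimension two}

\begin{proof}[Proof of Theorem \ref{thm:main}, equivalence of (1), (2) and (4)]
The implication (2) $\Rightarrow$ (1) is trivial.

\smallskip

(1) $\Rightarrow$ (4). Let $K=K_N(x)=K_N^\rho(x)$. The quadratic form in \eqref{eq:CD} is then non-negative and vanishes at $\rho$. So its derivative at $\rho$ in any direction $g$ is zero. By \eqref{eq:rho}, this means
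\[
\Gamma_2(\rho,g)=\frac1N\Delta\rho\,\Delta g+K\,\Gamma(\rho,g)=\Big(\frac{D_x}{N}+\frac K2\Big)\Delta g.
\]

(4) $\Rightarrow$ (2). By Lemma \ref{lem:bochner} and \eqref{eq:rho}, we have $H(\rho,g)=\mu\,\Delta g$ for all $g$, where $\mu=\lambda+\frac12(1-D_x)$. Let $f:V\to\R$, and assume without loss of generality that $f(x)=0$. Lemma \ref{lem:picone} gives
\[
H(f,f)\ \ge\ H(\rho,f^2)=\mu\,\Delta(f^2)=2\mu\,\Gamma(f),
\qquad\text{while}\qquad
H(\rho,\rho)=\mu\,\Delta\rho=2\mu\,\Gamma(\rho).
\]
By Lemma \ref{lem:bochner}, this says that $\Gamma_2(f)-\frac12(\Delta f)^2\ge(2\mu-1)\Gamma(f)$ for all $f$, with equality for $f=\rho$. Therefore $K_2(x)=2\mu-1=K_2^\rho(x)$.
\end{proof}

\subsection{Reformulation via the matrix $Q(x)$}\label{subsec:Q}

It remains to write (4) in coordinates.

\begin{lemma}\label{lem:Q}
For all $g:V\to\R$, we have $\Gamma_2(\rho,g)=\sum_{y\in S_1}(Q\one_m)_y\,(g(y)-g(x))$.
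\end{lemma}

\begin{proof}
Let $z\in S_2$. Since $e_z$ vanishes on $B_1(x)$, Lemma \ref{lem:bochner} gives
\[
\Gamma_2(f,e_z)=\frac14\sum_{y\in S_1}p_{xy}p_{yz}\big(f(x)-2f(y)+f(z)\big).
\]
In particular, $\Gamma_2(\rho,e_z)=0$. Choosing indicator functions for $f$, we see that $B_{yz}=-\frac12p_{xy}p_{yz}$ in \eqref{eq:Q}, and that $C$ is diagonal with $C_{zz}=\frac14\sum_{y\in S_1}p_{xy}p_{yz}$. Thus $B^\top\one_m=-2C\one_n$, where $n=|S_2|$. Moreover, $BC^\dagger C=B$, because column $z$ of $B$ vanishes if $C_{zz}=0$. Consequently,
\[
Q\one_m=A\one_m+2B\one_n=\big(\Gamma_2(\rho,e_y)\big)_{y\in S_1},
\]
as $\rho$ takes the values $0,1,2$ on $\{x\},S_1,S_2$. The lemma follows by writing $g-g(x)$ on $B_2(x)$ as a linear combination of the functions $e_v$ with $v\in S_1\cup S_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, equivalence of (3) and (4)]
By Lemma \ref{lem:Q} and the definition of $\Delta$, statement (4) holds with a given $\lambda$ if and only if $Q\one_m=\lambda\mathbf{p}_x$. In this case, the choice $g=\rho$ and \eqref{eq:rho} force $\lambda=\Gamma_2(\rho)/(2\Gamma(\rho))=\frac12K_\infty^\rho(x)$. This completes the proof of the theorem.
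\end{proof}

\section{Further properties of curvature sharp vertices}\label{sec:further}

This section recovers the complements to Theorem \ref{thm:main} given in \cite[Section 3]{CKLMPS}. They are collected in Theorem \ref{thm:equiv} and Example \ref{ex:path}.

\subsection{Curvature sharpness and the one-ball}

We have just seen that $x$ is curvature sharp precisely when $Q\one_m$ is a multiple of $\mathbf{p}_x$. The next formula shows that this depends only on the transition rates within $B_1(x)$.

\begin{lemma}\label{lem:rowsum}
For $y\in S_1$, we have
\[
4(Q\one_m)_y=p_{xy}\Big(4p_{yx}-p_{xx}+2\sum_{w\in S_1}p_{yw}\Big)-\sum_{w\in S_1}p_{xw}p_{wy}.
\]
\end{lemma}

\begin{proof}
Among the pairs $(v,w)$ with $p_{xv}p_{vw}>0$, the function $\nabla^2\rho$ equals $1$ on $\{x\}\times S_1$, $-2$ on $S_1\times\{x\}$, $-1$ on $S_1\times S_1$, and $0$ elsewhere. Since $\nabla^2e_y(v,w)=e_y(w)-2e_y(v)$, we obtain
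\[
4H(\rho,e_y)=p_{xx}p_{xy}-\sum_{w\in S_1}p_{xw}p_{wy}+2p_{xy}\Big(2p_{yx}+\sum_{w\in S_1}p_{yw}\Big).
\]
By Lemmas \ref{lem:Q} and \ref{lem:bochner} and \eqref{eq:rho}, we have $4(Q\one_m)_y=4\Gamma_2(\rho,e_y)=4H(\rho,e_y)-2p_{xx}p_{xy}$.
\end{proof}

\subsection{Curvature sharpness equivalences}

Let $G_P$ be the mixed graph on $V$ in which one can step from $v$ to $w\ne v$ exactly when $p_{vw}>0$. We denote its distance function by $d_P\ge d_G$, and its spheres and balls by $S_r^P(x)$ and $B_r^P(x)$. The matrix of $\Gamma$ on $S_1$ is $\Gamma(x)_{S_1}=\frac12\diag(\mathbf{p}_x)$.

\begin{thm}[Curvature sharpness equivalences]\label{thm:equiv}
Statements (1)--(4) of Theorem \ref{thm:main} are also equivalent to each of the following:
\begin{itemize}
\item[(5)] $Q\one_m=\lambda\mathbf{p}_x$, that is, $(Q-2\lambda\Gamma(x)_{S_1})\one_m=0$, for some $\lambda\in\R$.
\item[(6)] $x$ is curvature sharp in $(G_P,P)$, and $d_P(x,\cdot)=d_G(x,\cdot)$ on $S_2^P(x)$.
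\item[(7)] $x$ is $N$-curvature sharp for all $N\in(0,2]$.
\end{itemize}
\end{thm}

\begin{proof}
The equivalence (4) $\Leftrightarrow$ (5) was shown in Subsection \ref{subsec:Q}.

\smallskip

(1) $\Leftrightarrow$ (6). The two distance functions always agree on $B_1^P(x)$. Suppose that they also agree on $S_2^P(x)$. Since $K_N(x)$ depends only on $P$, and $K_N^f(x)$ only on $P$ and the values of $f$ on $B_2^P(x)$, curvature sharpness of $x$ then means the same in $(G,P)$ and in $(G_P,P)$. Suppose instead that they differ at some $y\in S_2^P(x)$. Then $y\in S_1$, $p_{xy}=0$, and $p_{xw}p_{wy}>0$ for some $w\in S_1$. Lemma \ref{lem:rowsum} gives $(Q\one_m)_y<0$, so (3) fails. In this case both (1) and (6) are false.

\smallskip

(2) $\Leftrightarrow$ (7). Assume (2), and let $N<2$. By Cauchy-Schwarz, $2D_x\Gamma(f)-(\Delta f)^2\ge0$, with equality for $f=\rho$. We multiply this by $\frac1N-\frac12$ and add it to \eqref{eq:CD} for dimension $2$ and $K=K_2(x)$. The result is an inequality of the form \eqref{eq:CD} for dimension $N$, with equality for $f=\rho$. So $x$ is $N$-curvature sharp. The converse is trivial.
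\end{proof}

\begin{ex}[Optimality of the dimension $2$]\label{ex:path}
Let $x$ be the middle vertex of the path $y_1\sim x\sim y_2$, equipped with the simple random walk. Every walk of length two from $x$ returns to $x$, so $H(f,f)=2\Gamma(f)$, and Lemma \ref{lem:bochner} gives
\[
K_N^f(x)=1+\Big(\frac12-\frac1N\Big)\frac{(\Delta f)^2}{\Gamma(f)}.
\]
Thus $x$ is $2$-curvature sharp. It is not $N$-curvature sharp for any $N>2$, since then $K_N^f(x)=1<K_N^\rho(x)$ for $f=e_{y_1}-e_{y_2}$.
\end{ex}

\section{Fundamental properties of the curvature flow}\label{sec:flow}

We finish with the proof of Theorem \ref{thm:flow}. To see that the transition rates remain non-negative, we use a standard device for differential equations: we modify the vector field outside $\mathcal{M}_G$ so that the relevant sign becomes evident.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The unknowns are the $p_{xy}$ with $x$ non-isolated and $y\in S_1(x)$, and for the moment we allow them arbitrary real values. All other entries of $P$, and hence the numbers $D_x=1-p_{xx}$, are constants. Let
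\[
F_{xy}=\sum_{w\in S_1(x)}|p_{xw}p_{wy}|-p_{xy}\Big(4p_{yx}-p_{xx}+2\sum_{w\in S_1(x)}p_{yw}\Big),
\qquad F_x=\frac1{D_x}\sum_{y\in S_1(x)}F_{xy}.
\]
For $P\in\mathcal{M}_G$, Lemma \ref{lem:rowsum} gives $F_{xy}=-4(Q(x)\one_m)_y$, and Lemma \ref{lem:Q} with $g=\rho$ then gives $F_x=-4\Gamma_2(\rho)(x)/D_x=-2K_\infty^\rho(x)$. So on $\mathcal{M}_G$ the flow \eqref{eq:flow} coincides with the system
\begin{equation}\label{eq:modified}
p_{xy}'=F_{xy}-F_x\,p_{xy}.
\end{equation}
Its right hand side $X(P)$ is locally Lipschitz. Hence \eqref{eq:modified} has a unique maximal solution with $P(0)=P_0$, defined on an interval $[0,T)$.

The function $s_x=\sum_{y\in S_1(x)}p_{xy}-D_x$ satisfies $s_x'=-F_xs_x$ and $s_x(0)=0$. It therefore vanishes identically, and the rows of $P(t)$ sum to one. Dropping the sum of absolute values from $F_{xy}$, we obtain $p_{xy}'(t)\ge c_{xy}(t)\,p_{xy}(t)$ with a continuous function $c_{xy}$. It follows that
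\[
p_{xy}(t)\ \ge\ p_{xy}(0)\exp\Big(\int_0^tc_{xy}(s)\,ds\Big).
\]
So all entries stay non-negative, and positive entries stay positive. Thus $P(t)$ remains in the compact set $\mathcal{M}_G$, which implies that $T=\infty$ and that $P(t)$ solves \eqref{eq:flow}. By uniqueness, any other locally Lipschitz extension of \eqref{eq:flow} beyond $\mathcal{M}_G$, such as the one without absolute values, has the same solution.

Finally, suppose that $P(t)\to P^\infty$. Letting $k\to\infty$ in
\[
P(k+1)-P(k)=\int_k^{k+1}X(P(t))\,dt,
\]
we obtain $X(P^\infty)=0$. This is statement (3) of Theorem \ref{thm:main} at every non-isolated vertex, so $(G,P^\infty)$ is curvature sharp.
\end{proof}

\begin{thebibliography}{CKLMPS25}

\bibitem[Alb69]{Alb}
Arthur Albert.
\newblock Conditions for positive and nonnegative definiteness in terms of pseudoinverses.
\newblock {\em SIAM J. Appl. Math.}, 17:434--440, 1969.

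\bibitem[BE84]{BE}
Dominique Bakry and Michel \'Emery.
\newblock Hypercontractivit\'e de semi-groupes de diffusion.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 299(15):775--778, 1984.

\bibitem[CKLMPS25]{CKLMPS}
David Cushing, Supanat Kamtue, Shiping Liu, Florentin M\"unch, Norbert Peyerimhoff, and Ben Snodgrass.
\newblock Bakry-\'Emery curvature sharpness and curvature flow in finite weighted graphs: theory.
\newblock {\em Manuscripta Math.}, 176:Paper No. 11, 2025. arXiv:2204.10064.

\bibitem[CKLP22]{CKLP}
David Cushing, Supanat Kamtue, Shiping Liu, and Norbert Peyerimhoff.
\newblock Bakry-\'Emery curvature on graphs as an eigenvalue problem.
\newblock {\em Calc. Var. Partial Differential Equations}, 61(2):Paper No. 62, 2022.

\bibitem[CLP20]{CLP}
David Cushing, Shiping Liu, and Norbert Peyerimhoff.
\newblock Bakry-\'Emery curvature functions on graphs.
\newblock {\em Canad. J. Math.}, 72(1):89--143, 2020.

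\bibitem[Elw91]{Elw}
K.~D. Elworthy.
\newblock Manifolds and graphs with mostly positive curvatures.
\newblock In {\em Stochastic analysis and applications (Lisbon, 1989)}, volume~26 of {\em Progr. Probab.}, pages 96--110. Birkh\"auser, 1991.

\bibitem[FS08]{FS}
Rupert~L. Frank and Robert Seiringer.
\newblock Non-linear ground state representations and sharp Hardy inequalities.
\newblock {\em J. Funct. Anal.}, 255(12):3407--3430, 2008.

\bibitem[HK11]{HK}
Sebastian Haeseler and Matthias Keller.
\newblock Generalized solutions and spectrum for Dirichlet forms on graphs.
\newblock In {\em Random walks, boundaries and spectra}, volume~64 of {\em Progr. Probab.}, pages 181--199. Birkh\"auser, 2011. arXiv:1002.1040.

\bibitem[KKRT16]{KKRT}
Bo'az Klartag, Gady Kozma, Peter Ralli, and Prasad Tetali.
\newblock Discrete curvature and abelian groups.
\newblock {\em Canad. J. Math.}, 68(3):655--674, 2016.

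\bibitem[LY10]{LY}
Yong Lin and Shing-Tung Yau.
\newblock Ricci curvature and eigenvalue estimate on locally finite graphs.
\newblock {\em Math. Res. Lett.}, 17(2):343--356, 2010.

\bibitem[Sch99]{Sch}
Michael Schmuckenschl\"ager.
\newblock Curvature of nonlocal Markov generators.
\newblock In {\em Convex geometric analysis (Berkeley, CA, 1996)}, volume~34 of {\em Math. Sci. Res. Inst. Publ.}, pages 189--197. Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
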